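# Abel's theorem for degenerations of linear series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal X/B$ be a regular smoothing of a nodal curve $X$ with smooth components. In every degree $d$ we construct a projective small resolution of $\mathrm{Hilb}^d_{\mathcal X/B}$, semistable over $B$, on which the Abel map to a given fine compactified Jacobian is a morphism. We prove that the scheme-theoretic fiber over a line bundle is the linked projective space of the net of all sections of all its twists. Hence the linked projective space of each degenerating linear series embeds in the resolution, as the flat limit of the divisors of the series. This answers a question of Esteves, Santos and Vital. We also construct small semistable resolutions of the Abel maps of all fibered powers of $\mathcal X$, by proving that the triangulations sought by Abreu, Andria and Pacini always exist.

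**Contents.** 1. Introduction. 2. Stable limits. 3. Triangulations of cubes. 4. The Abel map. 5. The universal linked projective space. 6. Abel's theorem. 7. Examples.

## 1. Introduction

For a smooth projective curve $C$, Abel's theorem identifies the fibers of $\mathrm{Hilb}^d_C\to\mathrm{Pic}^d_C$ with complete linear series. Altman and Kleiman [AK] extended it to families of integral curves. The aim of this paper is to extend it, in every degree, to families degenerating to a reducible nodal curve.

Two things are needed for this: a map, and a description of its fibers.

Let $\mathcal X/B$ be a regular smoothing of a nodal curve $X$, and $\bar J$ a fine compactified Jacobian of it. The Abel map from the fibered power $\mathcal X^d$ to $\bar J$ is only rational. It was extended for $d=1$ by Caporaso and Esteves [CE], for curves of compact type by Coelho and Pacini [CP], and for curves with two components by Abreu, Coelho and Pacini [ACP]. The case $d=2$ is the subject of [CEP] and [AAP2].

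The indeterminacy can always be removed by a toroidal modification; see [AP], [Ho] and [MW]. A priori, though, making the source regular adds new, multiple components to its special fiber, or else requires a base change. Abreu, Andria and Pacini [AAP1] showed that the local problem is solved by a unimodular triangulation of the $d$-cube compatible with the tropical Abel map. To our knowledge, for arbitrary dual graphs no such triangulation was known for any $d\ge3$.

As for the fibers, Esteves and Osserman [EO] related them to limit linear series when $X$ has two components and one node. For arbitrary $X$, Esteves, Santos and Vital [ESV] attach to a degenerating linear series a quiver representation $\mathfrak V$, a *linked projective space* $\mathbb{LP}(\mathfrak V)$, and a morphism $\mathbb{LP}(\mathfrak V)\to\mathrm{Hilb}^d_X$ onto the set of limit divisors. This morphism may fail to be an embedding. They ask whether it becomes one in a natural resolution of the Hilbert scheme, and whether that resolution carries an Abel map.

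We solve both problems for curves with smooth components. For every $d$ we construct morphisms
$$\mathrm{Hilb}^d_{\mathcal X/B}\xleftarrow{\ \beta\ }A\xrightarrow{\ \alpha\ }\bar J$$
with the following properties; see Theorems 4.2 and 6.1.

1. $A$ is regular and projective over $B$, and its special fiber is reduced with simple normal crossings.
2. $\beta$ is an isomorphism over the generic fiber and contracts no divisor, and $\alpha$ extends the Abel map.
3. Over the locus of line bundles, $A$ is the universal linked projective space. In particular, $\alpha^{-1}(L)=\mathbb{LP}(H^0(X,\mathfrak L))$ as schemes, where $\mathfrak L$ is the net of twists of $L$.

It follows that every $\mathbb{LP}(\mathfrak V)$ arising from $\mathcal X/B$ in degree $d$ embeds in $A$, where it is the flat limit of the divisors of the series. We also determine this limit for a general complete series; see Corollary 6.2. Theorem 4.2 gives Properties (1) and (2) for the fibered powers of $\mathcal X$ as well, including the difference maps.

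Here is how the proof goes. Following Oda and Seshadri [OS], the twist that makes a limit sheaf stable is the minimizer of a convex function. The Hilbert scheme is locally the cone over a cube, and the minimizer is piecewise affine on that cube. The main observation is that the pieces are cut out by totally unimodular systems, and remain so when cut further along the walls that govern linked nets. So the pieces are lattice polytopes with unimodular triangulations. We show that a single global Weil divisor induces these triangulations, and $A$ is its blowup. Separately, we prove by deformation theory that the universal linked projective space is regular. It maps to $A$ without contracting any divisor, and purity then gives Property (3).

The results have some limits. The hypothesis on the components of $X$ can always be achieved by a quadratic base change followed by minimal resolution, but we do not remove it. The scheme $A$ is canonical over the locus of line bundles; elsewhere it depends on an ordering of the components of $\mathrm{Hilb}^d_X$. We do not claim that $\alpha$ is flat, and we do not describe its fibers over noninvertible sheaves.

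Section 2 computes stable limits and Section 3 builds the triangulations. In Section 4 we construct $A$ and $\alpha$. Section 5 treats the universal linked projective space, and Section 6 identifies it with an open subscheme of $A$. Section 7 contains two examples.

## 2. Stable limits

Throughout, $R$ is a complete discrete valuation ring with uniformizer $t$ and algebraically closed residue field $k$ of any characteristic, and $B:=\mathrm{Spec}(R)$. We fix a flat projective map $\mathcal X\to B$ with $\mathcal X$ regular, whose special fiber $X$ is a connected nodal curve with smooth components.

The dual graph $G$ of $X$ is then connected and has no loops. Let $X_i$ for $i\in G_0$ be the components and $p_e$ for $e\in G_1$ the nodes. Orient each edge $e$ from $e^-$ to $e^+$. The completed local ring of $\mathcal X$ at $p_e$ is $R[[x,y]]/(xy-t)$, where $x$ defines $X_{e^+}$ and $y$ defines $X_{e^-}$.

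Define $\partial\colon\mathbb R^{G_1}\to\mathbb R^{G_0}$ by $\partial e=e^+-e^-$, and let $\delta$ be its transpose. For $I\subseteq G_0$, let $1_I$ be its characteristic function and $k_I$ the number of edges with exactly one end in $I$. For $q\in\mathbb R^{G_0}$ put $q(I):=\sum_{i\in I}q_i$. We call $I$ *nontrivial* if $\emptyset\ne I\ne G_0$.

**Definition 2.1.** A *polarization* of degree $d$ is a vector $q\in\mathbb Q^{G_0}$ with $q(G_0)=d$ and $q(I)-k_I/2\notin\mathbb Z$ for each nontrivial $I$. A torsion-free, rank-one sheaf $F$ of degree $d$ on $X$ is *stable* if
$$\deg F_I>q(I)-k_I/2\quad\text{for each nontrivial }I.$$
Here $F_I$ is the restriction of $F$ to $\bigcup_{i\in I}X_i$ modulo torsion.

Fix $q$. There is a proper $B$-scheme $\bar J$ whose generic fiber is the degree-$d$ Picard scheme and whose special fiber parameterizes the stable sheaves; see [OS] and [Es]. The open subscheme $J\subseteq\bar J$ of line bundles is smooth over $B$ and carries a Poincaré bundle. Esteves's Jacobians of quasistable sheaves are all of this form, as one sees by slightly perturbing the polarization.

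By an *arc* in a $B$-scheme we mean a $B$-map from $\mathrm{Spec}(R')$, where $R'$ is the integral closure of $R$ in a finite extension of its field of fractions. We normalize the valuation of $R'$ by $v(t)=1$, and denote the ramification index by $n$. The surface $\mathcal X':=\mathcal X\otimes_RR'$ is normal, with singularities of type $A_{n-1}$ at the nodes. We view the $X_i$ as prime divisors on it.

Let $\mathcal D$ be a Weil divisor of relative degree $d$ on $\mathcal X'$ with no vertical components. It is $\mathbb Q$-Cartier. Suppose that
$$\mathcal D|_{X_i}=D_i+\sum_{e^+=i}\theta_ep_e-\sum_{e^-=i}\theta_ep_e\quad\text{for each }i,\tag{1}$$
where the $D_i$ are integral divisors and $\theta\in\frac1n\mathbb Z^{G_1}$. Put $\mathbf d:=(\deg D_i)_i$. For $z\in\mathbb R^{G_1}$ and nontrivial $I$, put
$$\mu_I(z):=\mathbf d(I)-q(I)+\sum_{e\text{ entering }I}\Big(\lfloor z_e\rfloor+\frac12\Big)-\sum_{e\text{ leaving }I}\Big(\lceil z_e\rceil-\frac12\Big).$$
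This number is never zero, by Definition 2.1.

**Lemma 2.2.** Let $\phi\in\frac1n\mathbb Z^{G_0}$ and $z:=\theta-\delta\phi$. Let $F$ be the special fiber of $\mathcal O_{\mathcal X'}(\mathcal D+\sum n\phi_iX_i)$. Then $F$ is torsion-free of rank one, and:

1. $F$ is invertible at $p_e$ if and only if $z_e\in\mathbb Z$;
2. $F_{\{i\}}\cong\mathcal O_{X_i}\big(D_i+\sum_{e^+=i}\lfloor z_e\rfloor p_e-\sum_{e^-=i}\lceil z_e\rceil p_e\big)$;
3. $F$ is stable if and only if $\mu_I(z)>0$ for each nontrivial $I$.

*Proof.* A reflexive sheaf on a normal surface has depth two at closed points, so $F$ is torsion-free.

Adding a constant to $\phi$ changes $\mathcal D_\phi:=\mathcal D+\sum n\phi_jX_j$ by a principal divisor. Thus, given $i$, we may assume $\phi_i=0$. Since $nX_j$ is the pullback of $X_j\subset\mathcal X$, the restriction $\mathcal D_\phi|_{X_i}$ is given by (1) with $z$ in place of $\theta$.

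Away from the nodes $\mathcal D_\phi$ is Cartier. Consider a node $p_e$ on $X_i$, say with $e^+=i$. The local class group is cyclic of order $n$, generated by $X_{e^-}$. So locally $\mathcal D_\phi=\mathrm{div}(f)-aX_{e^-}$ with $0\le a<n$. The sheaf is then $f^{-1}(y,\tau^a)$, where $\tau$ is a uniformizer of $R'$, and it is invertible if and only if $a=0$.

The coefficient of $p_e$ in $\mathcal D_\phi|_{X_i}$ is $\mathrm{ord}(f|_{X_i})-a/n$. The sheaf $F_{\{i\}}$ is generated by $f^{-1}$ if $a=0$, and by $f^{-1}y$ otherwise. Hence $F_{\{i\}}$ is obtained by rounding $\mathcal D_\phi|_{X_i}$ down. This proves Statements (1) and (2).

Finally, $\deg F_I$ is $\sum_{i\in I}\deg F_{\{i\}}$ plus the number of nodes internal to $I$ at which $F$ is not invertible. So $\deg F_I-q(I)+k_I/2=\mu_I(z)$, which proves Statement (3). ∎

Let $\nu\colon\mathbb R\to\mathbb R$ be the function that agrees with $s^2/2$ on the integers and is affine between consecutive integers. For $\mathbf d\in\mathbb Z^{G_0}$ of total degree $d$, put
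$$\Psi(\theta,\phi):=\sum_{e}\nu\big(\theta_e-(\delta\phi)_e\big)-\langle\mathbf d-q,\phi\rangle.$$
This is a convex function on $\mathbb R^{G_1}\times\Phi$, where $\Phi$ is the quotient of $\mathbb R^{G_0}$ by the constants. The next proposition is a form of the decomposition in [OS].

**Proposition 2.3.** For each $\theta\in\mathbb R^{G_1}$, the function $\Psi(\theta,\cdot)$ has a unique minimizer $\phi(\theta)\in\Phi$. It is the only $\phi$ such that $z=\theta-\delta\phi$ satisfies $\mu_I(z)>0$ for each nontrivial $I$. For this $z$, the edges $e$ with $z_e\in\mathbb Z$ form a connected spanning subgraph of $G$.

*Proof.* A minimizer exists because $\nu(s)\ge s^2/2$ and $G$ is connected. The right and left derivatives of $\nu$ at $s$ are $\lfloor s\rfloor+\frac12$ and $\lceil s\rceil-\frac12$. So the derivative of $\Psi(\theta,\cdot)$ in the direction $-1_I$ is $\mu_I(z)$.

Each nonzero direction in $\Phi$ can be written as $-\sum c_j1_{I_j}$, with $c_j>0$ and the $I_j$ nontrivial and nested. For each $e$, no two of the numbers $(\delta1_{I_j})_e$ have opposite signs. Hence the derivative in that direction is $\sum c_j\mu_{I_j}(z)$. As no $\mu_I(z)$ vanishes, $\phi$ is a minimizer if and only if all the $\mu_I(z)$ are positive. In that case the minimum is strict, hence unique by convexity.

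Suppose no edge with exactly one end in a nontrivial $I$ had $z_e\in\mathbb Z$. Then $\mu_I(z)+\mu_{G_0-I}(z)=0$, a contradiction. ∎

By the last statement, if $\theta\in\frac1n\mathbb Z^{G_1}$ then $\phi(\theta)$ has a representative in $\frac1n\mathbb Z^{G_0}$. So Lemma 2.2, applied to $\phi(\theta)$, describes the limit in $\bar J$ of the class of $\mathcal D$. Taking $\theta=0$, we see as well that for each line bundle $L$ of degree $d$ on $X$ there is $u\in\mathbb Z^{G_0}$, unique up to constants, such that $L\otimes\mathcal O_{\mathcal X}(\sum u_iX_i)$ is stable.

## 3. Triangulations of cubes

**Definition 3.1.** A *cube datum* consists of a vector $\mathbf d\in\mathbb Z^{G_0}$ of total degree $d$, a finite set $S$, and for each $s\in S$ an edge $e_s$ and a sign $\epsilon_s$. It is *reduced* if the $e_s$ are distinct. For $\xi$ in the cube $C:=[0,1]^S$, put
$$\theta(\xi):=\sum_s\epsilon_s\xi_se_s\quad\text{and}\quad\mathbf m(\xi):=\mathbf d+\partial\theta(\xi).$$

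Fix a cube datum. On $\mathbb R^S\times\Phi$ consider the affine functions
$$\xi_s,\qquad z_e:=\theta(\xi)_e-(\delta\phi)_e,\qquad\phi_i-\phi_j\tag{2}$$
for all $s\in S$, $e\in G_1$ and $i,j\in G_0$. Their integer level sets form a hyperplane arrangement.

Let $\Gamma\subset C\times\Phi$ be the graph of $\xi\mapsto\phi(\theta(\xi))$. It is compact, being the set of minimizers of a continuous, uniformly coercive family of functions. Each $\mu_I(z)$ is constant on each open cell of the arrangement, so $\Gamma$ is a union of cells by Proposition 2.3. Their projections form a polyhedral subdivision $\mathcal S$ of $C$. From now on we view $\phi$ and $z$ as functions on $C$. They are affine on each cell of $\mathcal S$.

**Proposition 3.2.** Each cell $Q$ of $\mathcal S$ has its vertices in $\{0,1\}^S$. For each facet of $Q$ there is an integral affine function that vanishes on the facet and equals $1$ at all other vertices of $Q$.

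*Proof.* By Proposition 2.3, there is a spanning tree $T$ such that $z_e$ is an integer constant on $Q$ for each $e\in T$. These equations determine $\phi$. Indeed, $\phi_i-\phi_j$ is an integer constant plus $\pi_{ij}(\theta)$, the signed sum of the $\theta_e$ along the path in $T$ from $j$ to $i$. Thus $Q$ is defined by requiring each of the linear forms
$$\xi_s,\qquad\pi_{ij}(\theta(\xi)),\qquad\theta(\xi)_e-\pi_{e^+e^-}(\theta(\xi))\quad(e\notin T)$$
to lie in an interval with integer ends and length at most one.

We claim that the matrix of these forms is totally unimodular. The matrix of the $\pi_{ij}$ in the variables $\theta_e$ for $e\in T$ is the transpose of a network matrix, hence totally unimodular; see [Sc, §19.3]. From it we reach our matrix in three steps.

- To obtain the forms of the third kind, we repeat rows with a change of sign, and append a unit column for each $e\notin T$.
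- To substitute $\theta=\theta(\xi)$, we delete, repeat and change the sign of columns.
- To obtain the $\xi_s$, we append unit rows.

All these operations preserve total unimodularity, which proves the claim.

By the Hoffman–Kruskal theorem [Sc, §19.1], the vertices of $Q$ are integral. A facet of $Q$ is the locus where one of the forms, nonconstant on $Q$, reaches an end of its interval. At the remaining vertices the form is an integer, so it equals the other end. ∎

**Lemma 3.3.** If the cube datum is reduced, then $\mathbf m$ takes different values at the two ends of each edge of $\mathcal S$.

*Proof.* For integral $\theta$ and $\phi$ we have
$$\Psi(\theta,\phi)=\tfrac12|\theta|^2+\Big(\tfrac12|\delta\phi|^2-\langle\mathbf d+\partial\theta-q,\phi\rangle\Big).\tag{3}$$
Since the minimizer is integral when $\theta$ is, the value of $\phi$ at a vertex $\xi$ of $C$ depends only on $\mathbf m(\xi)$.

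Suppose $[\xi,\xi']$ is an edge of $\mathcal S$ with $\mathbf m(\xi)=\mathbf m(\xi')$. Then $\phi$ is constant and integral along it. Since $G$ has no loops, $\xi$ and $\xi'$ differ in at least two coordinates. For each such coordinate $s$, both $\xi_s$ and $z_{e_s}$ lie in $\frac12+\mathbb Z$ at the midpoint. So we can vary $\xi_s$ slightly, keeping $\phi$ and the other coordinates fixed, without leaving the open cell of the arrangement that contains the midpoint. That cell therefore has dimension at least two, a contradiction. ∎

For each $\mathbf m\in\mathbb Z^{G_0}$ of total degree $d$, put
$$w_1(\mathbf m):=\min_{\phi\in\mathbb Z^{G_0}}\Big(\tfrac12|\delta\phi|^2-\langle\mathbf m-q,\phi\rangle\Big),\qquad w_2(\mathbf m):=\sum_{i,j}\nu(\phi_i-\phi_j),$$
where in the second formula $\phi$ is the minimizer of the first. These two functions do not depend on any cube datum.

A function $h$ on the vertices of a polytope *induces* a subdivision: that into the domains of linearity of its lower convex envelope. For small $\varepsilon>0$, the subdivision induced by $h+\varepsilon h'$ is obtained by subdividing each cell induced by $h$ according to $h'$; see [DRS, §2.3].

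**Theorem 3.4.** Let $\rho\colon\{0,1\}^S\to\mathbb Z$ be a function that attains its maximum on each cell of $\mathcal S$ at a single vertex. Then, for $K_1\gg K_2\gg K_3\gg0$, the function
$$h(\xi):=K_1\Big(w_1(\mathbf m(\xi))+\tfrac12|\theta(\xi)|^2\Big)+K_2\,w_2(\mathbf m(\xi))-K_3^{\rho(\xi)}$$
induces a unimodular triangulation of $C$ refining $\mathcal S$. The vertices of each of its simplices have distinct values of $\rho$.

*Proof.* We proceed in two steps.

**Step 1.** *The sum of the first two terms of $h$ induces $\mathcal S$.*

The function $f(\xi):=\min_\phi\Psi(\theta(\xi),\phi)$ is convex. It is affine on the cells of $\mathcal S$, which are lattice polytopes by Proposition 3.2. So $f$ is the lower convex envelope of its values at the vertices of $C$. By (3), these values are $w_1(\mathbf m(\xi))+\frac12|\theta(\xi)|^2$.

Let $Q$ be a maximal domain of linearity of $f$, and let $\xi,\xi'\in Q$. On the segment joining the points of $\Gamma$ over $\xi$ and $\xi'$ we have $\Psi\ge f$ by definition and $\Psi\le f$ by convexity. So the segment lies in $\Gamma$, and $\Psi$ is affine on it. Each convex summand $\nu(z_e)$ is then affine on it too. Therefore $\phi$ is affine on $Q$, and no $z_e$ crosses an integer on $Q$.

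It follows that $\sum\nu(\phi_i-\phi_j)$ is convex on $Q$. It is affine on the cells of $\mathcal S$, so it is the lower convex envelope on $Q$ of $w_2\circ\mathbf m$. None of the functions (2) crosses an integer on its domains of linearity. Hence these domains are cells of $\mathcal S$.

**Step 2.** *The last term of $h$ induces a unimodular triangulation of each cell $Q$ of $\mathcal S$.*

This is the usual argument for compressed polytopes; see [HPPS]. We use induction on $\dim Q$. Let $p$ be the vertex of $Q$ maximizing $\rho$. For large $K_3$, the induced subdivision refines that into the pyramids with apex $p$ over the facets not containing $p$. It has no new vertices. So its maximal cells are the pyramids with apex $p$ over the maximal cells induced on those facets.

By induction, the latter are unimodular simplices, on each of which $\rho$ is injective. By Proposition 3.2, the pyramids over them are unimodular. And $\rho$ is injective on each pyramid because $p$ is its only maximizer on $Q$. ∎

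On each simplex, $z$ stays in a closed unit cube of stable vectors. This is the compatibility with the tropical Abel map required in [AAP1]. Any injective $\rho$ satisfies the hypothesis of Theorem 3.4, so compatible unimodular triangulations always exist.

## 4. The Abel map

We treat two cases at once.

- **(H)** $Y:=\mathrm{Hilb}^d_{\mathcal X/B}$ for $d\ge1$. A point of the generic fiber is a divisor of degree $d$.
- **(P)** $Y:=\mathcal X^r$, the fibered power over $B$. We fix signs $\epsilon_1,\dots,\epsilon_r$ and a divisor $\mathcal M$ on $\mathcal X$ with no vertical components. To a point $(P_1,\dots,P_r)$ of the generic fiber we associate the divisor $\mathcal M+\sum\epsilon_jP_j$, whose degree we call $d$.

In both cases, taking the class of the divisor defines the *Abel map* $Y\dashrightarrow\bar J$. An arc in $Y$ determines a divisor $\mathcal D$ on $\mathcal X'$, the closure of that associated to its generic point.

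**Lemma 4.1.** For each closed point $y\in Y$ there are a cube datum, divisors $D_i$ on $X_i$ of degrees $\mathbf d_i$, and an isomorphism
$$\widehat{\mathcal O}_{Y,y}\cong R[[b_s,c_s\ (s\in S),\ a_1,\dots,a_l]]/(b_sc_s-t)_{s\in S}$$
with the following properties.

1. For each arc centered at $y$, Equation (1) holds with $\theta=\theta(\xi)$, where $\xi_s:=v(b_s)$.
2. Let $\xi$ be a vertex of $C$, and consider the branch of the special fiber along which each $b_s$ has order $\xi_s$. Then $\mathbf m(\xi)$ depends only on the irreducible component $E$ of $Y_k$ containing this branch. We denote it by $\mathbf m(E)$.

Only finitely many cube data occur, and in Case (H) they are reduced.

*Proof.* In Case (P), let $S$ be the set of $j$ such that $P_j$ is at a node, and let $e_j$ be that node. Put $b_j:=x(P_j)$ and $c_j:=y(P_j)$. Along an arc, the section $P_j$ meets $X_{e_j^+}$ with multiplicity $\xi_j$ and $X_{e_j^-}$ with multiplicity $1-\xi_j$. This gives Statement (1). On the component $X_{i_1}\times\dots\times X_{i_r}$, the vector $\mathbf m$ is the multidegree of $\mathcal M$ plus $\sum\epsilon_j1_{\{i_j\}}$. This gives Statement (2).

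In Case (H), the ring is the completed tensor product over $R$ of the deformation rings of the subscheme at the points of its support. Where the subscheme is Cartier, the factor is formally smooth over $R$. There $\mathcal D$ is Cartier, with restrictions to the $X_i$ independent of the arc.

At any other point, the ideal is $(x^m,y^{m'})$ at a node $p_e$, with $m,m'\ge1$. By Ran [Ra], its universal deformation is
$$\big(xf(x)+b\,g(y),\ \ yg(y)+c\,f(x)\big),\qquad bc=t,$$
where $f$ and $g$ are monic of degrees $m-1$ and $m'-1$, and their other coefficients are free parameters. Substitute $y=t/x$ in the first generator and multiply by $x^{m'-1}$. We obtain a monic polynomial of degree $m+m'-1$ with constant term $bt^{m'-1}$. So the norm of $x$ is $\pm bt^{m'-1}$, and likewise that of $y$ is $\pm ct^{m-1}$.

Thus $\mathcal D$ meets $X_{e^+}$ at $p_e$ with multiplicity $m'-1+v(b)$, and $X_{e^-}$ with multiplicity $m-v(b)$. Statement (1) follows, with $S$ the set of these nodes and all signs positive. Finally, $\mathbf m(\xi)_i$ is the order along the branch of the norm of the canonical section of $\mathcal O_{\mathcal X}(X_i)$. This norm is defined globally on $Y$, which gives Statement (2). ∎

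In particular, $Y$ is normal and flat over $B$.

We recall some toric geometry; see [KKMS, Chs. I and IV]. Put $U:=\mathrm{Spec}\,R[b_s,c_s]/(b_sc_s-t)$. The components $U_\xi$ of its special fiber correspond to the vertices of $C$. The Laurent monomials in $t$ and the $b_s$ correspond to the integral affine functions on $C$.

Let $h$ be a rational-valued function on the vertices inducing a unimodular triangulation. For sufficiently divisible $N>0$, the blowup of the fractional ideal $\mathcal O_U(N\sum h(\xi)U_\xi)$ is covered by affine charts, one for each maximal simplex. The ring of a chart is generated by the monomials that are nonnegative on the simplex. It has the form $R[\eta_0,\dots,\eta_{|S|}]/(\prod\eta_j-t)$, with the $\eta_j$ corresponding to the barycentric coordinates. The vectors $(v(b_s))_s$ of all the arcs centered at a given point of the blowup lie in the relative interior of one simplex.

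**Theorem 4.2.** In Cases (H) and (P) there is a Weil divisor $W$ on $Y$ such that the blowup $\beta\colon A\to Y$ of $\mathcal O_Y(W)$ has the following properties.

1. $A$ is regular and projective over $B$, and $A_k$ is a reduced divisor with simple normal crossings.
2. $\beta$ is an isomorphism over the generic fiber and contracts no divisor.
3. The Abel map extends to a morphism $\alpha\colon A\to\bar J$.

*Proof.* We first choose an integer $\rho(E)$ for each component $E$ of $Y_k$.

In Case (P), choose any injective $\rho$. Since $G$ has no loops, distinct branches at a point lie on distinct components. So the hypothesis of Theorem 3.4 holds at each point.

In Case (H), put $\rho(E):=\ell(\mathbf m(E))$, where $\ell$ is an integral linear form that is injective on the finite set of the $\mathbf m(E)$. On each cube, $\ell\circ\mathbf m$ is affine. By Lemma 3.3 it is nonconstant on each edge of $\mathcal S$. So it attains its maximum on each cell at a single vertex, and the hypothesis holds again.

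Choose $K_1,K_2,K_3$ that work in Theorem 3.4 for all the cubes that occur. Put
$$W_0:=\sum_E\Big(K_1w_1(\mathbf m(E))+K_2w_2(\mathbf m(E))-K_3^{\rho(E)}\Big)E-K_1\sum_{j<j'}\epsilon_j\epsilon_{j'}\Delta_{jj'}.$$
The last sum runs over the diagonals of $\mathcal X^r$ and is omitted in Case (H).

We compare $W_0$ with the function $h$ of Theorem 3.4. On the vertices of a cube,
$$\tfrac12|\theta(\xi)|^2=\tfrac12\sum_s\xi_s+\sum_{s<s',\ e_s=e_{s'}}\epsilon_s\epsilon_{s'}\xi_s\xi_{s'}.$$
The first sum is affine, and the second is empty in Case (H). In Case (P), the diagonal $\Delta_{jj'}$ is Cartier unless $P_j$ and $P_{j'}$ are at the same node. There
$$\mathrm{div}(b_j-b_{j'})=\Delta_{jj'}+\sum_\xi\xi_j\xi_{j'}U_\xi.$$
So in both cases, on each $\widehat{\mathcal O}_{Y,y}$, the divisor $W_0$ is $\mathbb Q$-linearly equivalent to $\sum h(\xi)U_\xi$.

Put $W:=NW_0$ for sufficiently divisible $N$. Blowups commute with flat base change, so over $\widehat{\mathcal O}_{Y,y}$ the map $\beta$ is the pullback of the toric blowup above. Hence $A$ is regular and $A_k$ is reduced with normal crossings. The branches of $A_k$ at a point have distinct values of $\rho$, so the crossings are simple. The triangulations have no new vertices, so $\beta$ contracts no divisor. The generic fiber of $Y$ is smooth, so $\beta$ is an isomorphism over it. Statements (1) and (2) are proved.

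Let $A'\subseteq A\times_B\bar J$ be the closure of the graph of the Abel map, and let $a\in A$ be a closed point. Each closed point of the fiber $A'_a\subseteq\bar J$ is the limit of the Abel map along an arc centered at $a$. The vectors $\xi$ of these arcs lie in the relative interior of one simplex, hence in one open cell of $\mathcal S$. So $\lfloor z_e\rfloor$ and $\lceil z_e\rceil$ are the same for all of them.

By Lemma 2.2, the sheaves in $A'_a$ fail to be invertible at the same nodes, and have the same restrictions $F_{\{i\}}$. They can differ only in their gluings at the other nodes. So they lie in one orbit of the torus $\mathbb G_m^{G_1}$ acting on $\bar J_k$.

This orbit is affine and $A'_a$ is complete, so $A'_a$ is finite. Thus $A'\to A$ is finite and birational. Since $A$ is normal, it is an isomorphism. ∎

## 5. The universal linked projective space

From now on we are in Case (H), and we write $H:=\mathrm{Hilb}^d_{\mathcal X/B}$. For $u\in\mathbb Z^{G_0}$ put $\mathcal O(u):=\mathcal O_{\mathcal X}(\sum u_iX_i)$. Put $\mathbf 1:=1_{G_0}$.

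Let $T$ be a $J$-scheme and $L$ the pullback of the Poincaré bundle to $\mathcal X_T$. Put $L_u:=L\otimes\mathcal O(u)$. There are natural maps $L_u\to L_{u'}$ for $u\le u'$. We identify $\mathcal O(u+\mathbf 1)$ with $\mathcal O(u)$ using $t$, so that $L_u\to L_{u+\mathbf 1}$ is multiplication by $t$. For $T=\mathrm{Spec}(k)$, these data are the linked net $\mathfrak L$ of [ESV].

**Definition 5.1.** A *linked line* $\mathfrak W$ over $T$ assigns to each $u$ a line subbundle $W_u$ of the direct image of $L_u$. By this we mean an invertible sheaf on $T$ with a map from its pullback to $L_u$ that is nonzero on every fiber. We require that $W_{u+\mathbf 1}=W_u$, and that $W_u$ map into $W_{u'}$ whenever $u\le u'$. Let $P(T)$ be the set of linked lines over $T$.

The fiber of the functor $P$ over $L\in J(k)$ is the quiver Grassmannian of subrepresentations of $H^0(X,\mathfrak L)$ of pure dimension one. We denote it by $\mathbb{LP}(H^0(X,\mathfrak L))$.

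A *polygon* $\Delta$ is a sequence $(v_a)_{a\in\mathbb Z}$ in $\mathbb Z^{G_0}$ with $v_{a+1}=v_a+1_{I_a}$, where the sets $I_a$ are nonempty and periodic of period $m$, and $I_1,\dots,I_m$ partition $G_0$. Thus $v_{a+m}=v_a+\mathbf 1$.

The next lemma is a version of [ESV, Thm. 3.6] that needs no finiteness hypothesis.

**Lemma 5.2.** Let $\mathfrak W$ be a linked line over an extension field of $k$, and let $s_u$ generate $W_u$. Then there is a polygon such that $s_{v_a}$ is nonzero on $X_i$ exactly when $i\in I_a$.

*Proof.* Let $\mathrm{supp}(u)$ be the set of $i$ such that $s_u|_{X_i}\ne0$. It is nonempty. For $u\le u'$, the map $L_u\to L_{u'}$ is injective on $X_i$ if $u_i=u'_i$, and zero on $X_i$ otherwise. Hence:

$(*)$ If $u\le u'$ and $u_i=u'_i$ for some $i\in\mathrm{supp}(u)$, then $s_u$ maps to a generator of $W_{u'}$, and $\mathrm{supp}(u')=\{j\in\mathrm{supp}(u)\mid u_j=u'_j\}$.

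Put $\Omega_i:=\{u\mid u_i=0\text{ and }i\in\mathrm{supp}(u)\}$.

**Step 1.** *Each $\Omega_i$ is nonempty.*

For $u,u'\in\Omega_i$, both $s_u$ and $s_{u'}$ map to generators of $W_{\max(u,u')}$. So the $s_u$ for $u\in\Omega_i$ all restrict to the same rational section of $L|_{X_i}$, up to scalars. This section is regular as a section of $L_u|_{X_i}$. Hence there is a constant $c\ge0$ such that $u_j-u_i\ge-c$ whenever $i\in\mathrm{supp}(u)$ and $j$ is adjacent to $i$.

Suppose the set of $j$ with $\Omega_j=\emptyset$ is nonempty. Let $u$ be the distance in $G$ to this set, multiplied by an integer greater than $c$. Then $\mathrm{supp}(u)$ is empty, a contradiction.

**Step 2.** *Each $\Omega_i$ has a least element $v^i$.*

Let $i\in\mathrm{supp}(u)$ and $j\in\mathrm{supp}(u')$. We claim that $u_i-u'_i\le u_j-u'_j$. We may assume $u_j=u'_j$. Suppose $u_i>u'_i$. Then $(*)$ applied to $u$ shows that $i\in\mathrm{supp}(\max(u,u'))$, whereas $(*)$ applied to $u'$ shows the opposite. The claim is proved. Together with Step 1, it shows that $\Omega_i$ is bounded below.

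Now let $u,u'\in\Omega_i$ and $w:=\min(u,u')$. At an element of $\mathrm{supp}(w)$, the vector $w$ agrees with $u$ or with $u'$. So $i\in\mathrm{supp}(w)$ by $(*)$. Thus $\Omega_i$ is closed under minima, and has a least element.

**Step 3.** *The vectors $v^i+c\mathbf 1$, for $i\in G_0$ and $c\in\mathbb Z$, form the required polygon.*

Put $w:=\min(v^i,v^j+c\mathbf 1)$ and pick $l\in\mathrm{supp}(w)$. If $w_l=v^i_l$, then $w\in\Omega_i$ by $(*)$, and so $w=v^i$. Otherwise, for the same reason, $w=v^j+c\mathbf 1$. Hence the vectors are totally ordered. Listed in increasing order, they form a polygon $(v_a)$.

Suppose $\mathrm{supp}(v_a)\not\subseteq I_a$, and write $v_{a+1}=v^j+c\mathbf 1$. Then $(*)$ gives $v_a-c\mathbf 1\in\Omega_j$, contradicting the minimality of $v^j$. So $\mathrm{supp}(v_a)\subseteq I_a$ for each $a$. These supports cover $G_0$ and $I_1,\dots,I_m$ are disjoint, so equality holds. ∎

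For a polygon $\Delta$, let $P_\Delta\subseteq P$ be the open subfunctor defined by the following condition: at each point over the closed point of $B$, the generator of $W_{v_a}$ is nonzero on $X_i$ for all $a$ and all $i\in I_a$.

**Proposition 5.3.** The functor $P$ is represented by a scheme proper over $J$, whose generic fiber over $B$ is that of $H$.

*Proof.* The line subbundles of the direct image of $L_u$ are parameterized by a projective $J$-scheme; see [AK, §1]. The condition that $W_u$ map into $W_{u'}$ is closed.

We claim that a point of $P_\Delta(T)$ is the same as a periodic sequence of line subbundles $W_{v_a}$, each mapping into the next and satisfying the nonvanishing condition. Indeed, given $u$, let $a$ be maximal with $v_a\le u$. Then $u$ and $v_a$ agree at some $i\in I_a$. So $W_{v_a}\to L_u$ is nonzero on every fiber, and $W_u$ must be its image. As $a$ is nondecreasing in $u$, these images do form a linked line. The claim is proved. Hence $P_\Delta$ is a scheme of finite type over $J$.

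By Lemma 5.2, the $P_\Delta$ cover $P$. If $P_\Delta$ meets the special fiber, then $\deg L_{v_a}|_{X_i}\ge0$ for $i\in I_a$. This bounds the multidegree of $L_{v_1}$. As there are finitely many stable multidegrees, finitely many $P_\Delta$ suffice to cover $P$.

Properness follows from the valuative criterion, applied to each $W_u$. Over the generic point of $B$ all the maps $L_u\to L_{u'}$ are isomorphisms, so the last assertion is the classical Abel theorem. ∎

Let $\widetilde P_\Delta\to P_\Delta$ be the $\mathbb G_m^m$-torsor of generators $s_a$ of the $W_{v_a}$, with indices taken modulo $m$. On it, $s_a$ maps to $\eta_as_{a+1}$ for unique functions $\eta_a$, and $\eta_1\cdots\eta_m=t$. So we have a morphism
$$\widetilde P_\Delta\longrightarrow\Lambda:=\mathrm{Spec}\,R[\eta_1,\dots,\eta_m]/(\eta_1\cdots\eta_m-t).$$

**Proposition 5.4.** This morphism is smooth along the special fiber. In particular, $P$ is regular and flat over $B$. Furthermore, there is a morphism $P\to H$ taking a linked line to the intersection of the zero schemes of its sections.

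*Proof.* On $\mathcal X_\Lambda$, let $\mathcal N$ be the cokernel of the map
$$\bigoplus_{a=1}^m\mathcal O(-v_{a+1})\longrightarrow\bigoplus_{a=1}^m\mathcal O(-v_a)$$
that sends the $a$-th summand to $\mathcal O(-v_a)$ by the inclusion and to $\mathcal O(-v_{a+1})$ by $-\eta_a$. A map $\sigma\colon\mathcal N\to L$ is the same as sections $s_a$ of the $L_{v_a}$ such that $s_a$ maps to $\eta_as_{a+1}$.

Locally, $\mathcal N$ has generators $n_a$ and relations $g_an_a=\eta_an_{a+1}$, where $g_a$ is an equation of $\sum_{i\in I_a}X_i$ and $\prod g_a=t$. We may eliminate $n_a$ wherever $g_a$ is a unit. So at a point lying only on components in $I_a$, the sheaf $\mathcal N$ is free on $n_a$.

At a node joining $I_a$ and $I_{a'}$ with $a<a'$, there remain two generators. Up to exchanging $x$ and $y$, the relations are
$$xn_a=b\,n_{a'},\qquad yn_{a'}=c\,n_a,$$
where $b:=\eta_a\cdots\eta_{a'-1}$ and $c$ is the product of the other $\eta$'s. View this as a square presentation over $\mathcal O_\Lambda[x,y]$. Its determinant $xy-t$ is nonzero on each fiber over $\Lambda$. Hence $\mathcal N$ is flat over $\Lambda$, with torsion-free fibers of rank one.

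Since $n_a$ generates $\mathcal N$ at the generic points of the components in $I_a$, the nonvanishing condition says that $\sigma$ is injective on fibers. Thus $\widetilde P_\Delta$ parameterizes the triples $(\eta,L,\sigma)$ with $\sigma$ injective on fibers.

To prove smoothness, we lift $(L,\sigma)$ along a small extension of Artin local $\Lambda$-algebras. Let $\sigma_0\colon N_0\to L_0$ be the closed fiber of $\sigma$, and choose any lift of $L$. The obstruction to lifting $\sigma$ lies in $\mathrm{Ext}^1_X(N_0,L_0)$. Changing the lift of $L$ changes the obstruction by an arbitrary element of the image of
$$\sigma_0^*\colon\mathrm{Ext}^1_X(L_0,L_0)\longrightarrow\mathrm{Ext}^1_X(N_0,L_0).$$
The cokernel of this map injects into $\mathrm{Ext}^2_X(L_0/N_0,L_0)$. That group is zero, because $L_0/N_0$ has finite length and $X$ is a Gorenstein curve. So the obstruction can be removed, which proves smoothness.

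Finally, $\mathcal N\otimes L^{-1}\to\mathcal O$ is a map of flat sheaves that is injective on fibers. So its image defines a flat family of finite subschemes. Their length is $d$, as we see on the generic fiber. By the proof of Proposition 5.3, this image is the sum of the ideals of the zero schemes of all the $W_u$. Hence these families glue to give $P\to H$. ∎

That the linked projective spaces of exact, pure, finitely generated nets have normal crossings was proved in [DEV], by a different method.

## 6. Abel's theorem

**Theorem 6.1.** Let $A$, $\alpha$ and $\beta$ be as constructed in Theorem 4.2 for $Y=H$. Then $P\cong\alpha^{-1}(J)$, compatibly with the maps to $H$ and to $J$. In particular, for each $L\in J(k)$,
$$\alpha^{-1}(L)\cong\mathbb{LP}(H^0(X,\mathfrak L))$$
as schemes.

*Proof.* We proceed in two steps.

**Step 1.** *The morphism $P\to H$ lifts to $A$.*

Let $p$ be a closed point of $P_k$, and $\Delta$ the polygon given by Lemma 5.2. All the $\eta_a$ vanish at a point of $\widetilde P_\Delta$ over $p$. By Proposition 5.4, the completed local ring $O$ at that point is a power series ring over $R[[\eta_1,\dots,\eta_m]]/(\prod\eta_a-t)$. Graph closures commute with flat base change, so it is enough to lift $\mathrm{Spec}(O)\to H$.

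Use the chart of Lemma 4.1 at the image of $p$. The ring $O$ is factorial and $b_sc_s=\prod\eta_a$. So each $b_s$ is a unit times the product of some, but not all, of the $\eta_a$. The exponents define an affine map $\lambda\mapsto\xi(\lambda)$ from the simplex $\{\lambda_a\ge0,\ \sum\lambda_a=1\}$ to $C$.

It is enough to show that the image of this map lies in a simplex of the triangulation. For then the monomials generating a chart of the toric blowup pull back to elements of $O$.

For rational $\lambda$ with positive entries, take an arc in $\mathrm{Spec}(O)$ with $v(\eta_a)=\lambda_a$. As rational sections of $L$ on $\mathcal X'$, we have $s_1=\eta_1\cdots\eta_{a-1}s_a$. If $i\in I_a$, then $s_a$ generates $L_{v_a}$ at the generic point of $X_i$, and $(v_a)_i=(v_1)_i$. Hence $L\cong\mathcal O_{\mathcal X'}(\mathcal D+\sum n\psi_iX_i)$, where
$$\psi_i=\psi_i(\lambda):=\lambda_1+\dots+\lambda_{a-1}-(v_1)_i\quad\text{for }i\in I_a.$$

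The special fiber of $L$ is stable and invertible. So Lemma 2.2 and Proposition 2.3 show that $(\xi(\lambda),\psi(\lambda))\in\Gamma$, and that $z=\theta(\xi(\lambda))-\delta\psi(\lambda)$ is integral. Being affine in $\lambda$, the vector $z$ is constant.

As $\lambda$ runs through the open simplex, $\psi(\lambda)$ runs bijectively through a whole open cell of the arrangement $\phi_i-\phi_j\in\mathbb Z$ in $\Phi$. Each $\xi_s(\lambda)$ stays in $(0,1)$. Moreover, $z$ and $\phi$ determine $\xi$, because the cube datum is reduced. Thus the points $(\xi(\lambda),\psi(\lambda))$ form exactly one open cell of the arrangement (2).

So the image of $\lambda\mapsto\xi(\lambda)$ is a cell of $\mathcal S$ and is a simplex. It is therefore a simplex of the triangulation, as required.

**Step 2.** *The lift is an isomorphism onto $\alpha^{-1}(J)$.*

The lift commutes with the maps to $\bar J$, because it does so on the dense generic fiber. So we have a birational morphism $\iota\colon P\to\alpha^{-1}(J)$ of regular schemes. It is proper by Proposition 5.3.

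Let $P^*\subseteq P$ be the union of the $P_\Delta$ for polygons of period $m=1$. It contains the generic fiber. At the generic point of a component of $P_k$, only one $\eta_a$ vanishes, and then $s_{a+1}$ is nonzero on every $X_i$. So $P-P^*$ has codimension at least two.

A point of $P^*_k$ is given by a stable $L$, a vector $v$ and a section of $L_v$ whose zero scheme $Z$ is a Cartier divisor. Then $Z$ determines $L_v$ and the section up to scalars. It determines $L$ and $v$ too, the latter up to constants, by the uniqueness of the stable twist. Hence $P^*\to H$ is injective, and $\iota$ is an open embedding on $P^*$ by Zariski's Main Theorem.

By van der Waerden's purity theorem [EGA, 21.12.12], the locus where $\iota$ is not a local isomorphism has pure codimension one. It is thus empty. Being proper and birational, $\iota$ is an isomorphism. ∎

Let now $(L_\eta,V_\eta)$ be a linear series of degree $d$ on the generic fiber of $\mathcal X/B$. Let $\mathcal L$ be the extension of $L_\eta$ whose special fiber $L$ is stable, and put $M_u:=V_\eta\cap H^0(\mathcal X,\mathcal L_u)$. The spaces $V_u:=M_u\otimes k\subseteq H^0(X,L_u)$ form the linked net $\mathfrak V$ of [ESV].

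We use three facts from that paper. The scheme $\mathbb{LP}(\mathfrak V)$ parameterizes the linked lines with $W_u\subseteq V_u$ for all $u$ (Prop. 5.2 and Def. 5.3). It is reduced (Thm. 8.2). And the linked lines generated by a single vertex are dense in it (Thm. 6.4).

**Corollary 6.2.**

1. The morphism $\mathbb{LP}(\mathfrak V)\to\mathrm{Hilb}^d_X$ of [ESV, Prop. 10.9] is the composition of a closed embedding $\mathbb{LP}(\mathfrak V)\hookrightarrow\alpha^{-1}(L)$ with $\beta$.
2. As a scheme, $\mathbb{LP}(\mathfrak V)$ is the special fiber of the closure of $\mathbb P(V_\eta)$ in $A$.
3. Suppose $d$ is at least the arithmetic genus of $X$. Then there is a dense open subset of $J_k$ such that, whenever $L$ lies in it and $V_\eta$ is complete, $\mathbb{LP}(\mathfrak V)=\mathbb{LP}(H^0(X,\mathfrak L))$.

*Proof.* The conditions $W_u\subseteq V_u$ are closed, so Theorem 6.1 gives the embedding. Both maps to $\mathrm{Hilb}^d_X$ take a linked line to the intersection of its zero schemes, and their source is reduced. This proves Statement (1).

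The closure of $\mathbb P(V_\eta)$ lies over the section of $J$ given by $\mathcal L$, inside the closed subscheme where $W_u\subseteq M_u$ for all $u$. So its special fiber is a closed subscheme of $\mathbb{LP}(\mathfrak V)$. A linked line generated by $s\in V_v$ is the limit of the divisor of any lift of $s$ to $M_v$. Such lines are dense in the reduced scheme $\mathbb{LP}(\mathfrak V)$, which proves Statement (2).

Under the hypothesis of Statement (3), the integral scheme $P$ dominates $J$. So $P\to J$ is flat over the generic points of $J_k$, whose local rings are discrete valuation rings. Being proper, it is flat over an open set containing these points. If $L$ lies in this set, the pullback of $P$ along the section given by $\mathcal L$ is flat over $B$. Its generic fiber is $\mathbb P(V_\eta)$ and its special fiber is $\mathbb{LP}(H^0(X,\mathfrak L))$. Now apply Statement (2). ∎

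Thus the limit of a general complete linear series can be read off the net $\mathfrak L$ on $X$ alone.

## 7. Examples

**Example 7.1.** Let $X$ be a chain of three rational curves $X_0,X_1,X_2$, with nodes $p$ and $p'$, and let $d=2$. Then $\bar J=J=B$ and $A=P$. By Corollary 6.2, the special fiber $A_k$ is the linked projective space of the complete series of degree $2$.

The only singular point of $H$ is $p+p'$, an ordinary double point. Its square has vertices of multidegrees $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ and $(0,2,0)$.

Take a section of multidegree $(1,0,1)$ that vanishes on $X_1$ but on neither $X_0$ nor $X_2$. Take a section of multidegree $(0,2,0)$ supported on $X_1$. Together they generate a linked line. These linked lines form a curve, parameterized by the ratio between the restrictions of the first section to $X_0$ and $X_2$. All of them have zero scheme $p+p'$.

So $\mathbb{LP}(\mathfrak V)\to\mathrm{Hilb}^2_X$ contracts a curve. That curve is the exceptional curve of the small resolution $\beta$ given by the diagonal joining $(1,0,1)$ to $(0,2,0)$.

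**Example 7.2.** The signs in Case (P) cannot be replaced by arbitrary integers. Let $X$ have two components meeting at two nodes $p_e$ and $p_{e'}$, with the edges oriented alike. Consider the map $\mathcal X\dashrightarrow\bar J$ taking a point $P_1$ to the class of $2P_1$.

For an arc centered at $p_e$ we have $\theta=2\xi e$, and so $z_e-z_{e'}=2\xi$. By Lemma 2.2 and Proposition 2.3, the limit is invertible for $\xi=1/2$, but not for $\xi=1/3$. Hence the map is not defined at $p_e$. Since $\mathcal X$ is a regular surface, no small modification resolves it.
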